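\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title[Endomorphism rings of Jacobians by linear algebra]
{Goodman's restrictions on endomorphism rings of Jacobians by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodman described the endomorphism algebra of an abelian variety of dimension $g$ when $p=2g+1$ is a prime dividing the degree of the $l$-torsion field, with $l$ a primitive root modulo $p$. We give a short proof which needs nothing beyond linear algebra, the Skolem--Noether and double centraliser theorems, and the first properties of abelian varieties. The method also removes two hypotheses from his companion result in odd dimension.
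\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and a separable polynomial $f\in K[x]$ of degree $2g+1$. The equation
$$y^2=f(x)$$
determines a curve of genus $g$, whose Jacobian we call $J_f$. Its ring of endomorphisms over $\bar K$ is denoted $\End(J_f)$, and we put $\End^0(J_f)=\End(J_f)\otimes\QQ$.

Work of Zarhin, beginning with \cite{Zar00}, shows that $J_f$ has few endomorphisms when the Galois group of $f$ is large. For quintics, Lombardo found that irreducibility of $f$ already makes $J_f$ absolutely simple \cite[Proposition 4.7]{Lom}. Goodman then obtained the following result in prime degree \cite[Theorem 1.1]{Goo21}. Here $\zeta_p=e^{2\pi i/p}$, and an order in a number field is called \emph{$l$-maximal} when its index in the maximal order is prime to $l$.

\begin{theorem}[Goodman]\label{intro_main}
Let $f\in K[x]$ be irreducible of prime degree $p=2g+1$, and assume $2$ generates $(\ZZ/p\ZZ)^*$. Then either
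\begin{enumerate}
\item $\End^0(J_f)$ is a number field in which $2$ is totally inert, and $\End(J_f)$ is a $2$-maximal order; or
\item over $\bar K$, the variety $J_f$ is isogenous to a power of a simple abelian variety having complex multiplication by a proper subfield of $\QQ(\zeta_p)$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. In \S2 we establish the general form \cite[Theorem 2.9]{Goo21}, which concerns the $l$-torsion of any abelian variety; see Theorem \ref{main}. On the way we reprove its principal ingredient \cite[Theorem 2.5]{Goo21}, a partial converse to the bound of Guralnick and Kedlaya \cite{GK17} on the field of definition of the endomorphisms; see Theorem \ref{converse}.

The only earlier proof known to us is Goodman's. For the partial converse it draws on two results of Silverberg \cite{Sil}, on Albert's classification, and on a theorem of Schacher \cite{Sch} about maximal subfields of division algebras over $\QQ$. For case (1) it uses Wedderburn's theorem on finite division rings, a bound on subfields of division algebras, Schur indices, and the structure of $\lambda$-torsion. We use none of these. Instead we rely on the remark that an operator with irreducible characteristic polynomial commutes only with the field it generates. Over $\FF_l$ and $\QQ_l$ this gives case (1). Over $\QQ$, on the first homology group, it gives case (2).

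Several ideas are borrowed. From \cite{Goo21} we keep the division into two cases, and the use of Skolem--Noether and a rescaling to produce a unit of order $p$. That such a unit forces complex multiplication by $\QQ(\zeta_p)$ is also used by Zarhin \cite[\S3]{ZarII}. Bounding endomorphisms by a centraliser on the $l$-torsion goes back to Ribet and Mori; see \cite[\S2]{ZarSurvey}. A rational representation of dimension $2g$ underlies the bound in \cite{GK17}, where subfields of $\QQ(\zeta_p)$ already appear as the extremal case. The main saving here comes from carrying out Goodman's rescaling on homology. The unit obtained then shows in a single step that the endomorphism algebra is simple, that it is split, and that its centre lies in $\QQ(\zeta_p)$.

For odd $g$ the same approach gives somewhat more than \cite[Theorem 1.2]{Goo21}.

\begin{theorem}\label{intro_odd}
Let $f\in K[x]$ be irreducible of prime degree $p=2g+1$ with $g$ odd, and assume $2$ generates a subgroup of index at most $2$ in $(\ZZ/p\ZZ)^*$. Then either
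\begin{enumerate}
\item $\End^0(J_f)$ is a number field, $\End(J_f)$ is a $2$-maximal order, and $2$ is totally inert or is the product of two distinct primes of the same inertia degree; or
\item case (2) of Theorem \ref{intro_main} holds.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.2]{Goo21} the factorisation of $2$ is obtained on the assumption that $\End(J_f)$ is $2$-maximal. The general version, Theorem \ref{odd} in \S3, also dispenses with the principal polarisation assumed in the corresponding result of \cite[\S2]{Goo21}.

\section{Bounds on endomorphism rings from centralisers}

Throughout, $A$ is an abelian variety of dimension $g\geq 1$ over a number field $K\subseteq\bar K\subseteq\CC$, and $l$ is a prime. We put $R=\End(A_{\bar K})$ and $E=\End^0(A)=R\otimes\QQ$. The kernel of the action of $G_K=\Gal(\bar K/K)$ on $R$ is $G_L$ for a finite Galois extension $L/K$, known as the \emph{endomorphism field}. Thus $\Gal(L/K)$ acts faithfully on $E$ by algebra automorphisms, while $G_L$ commutes with $R$ on torsion points.

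We need two standard facts on abelian varieties \cite[\S19]{Mum}.
\begin{enumerate}[(A)]
\item The $\ZZ$-module $R$ is free of finite rank. The algebra $E$ acts faithfully on $H_1(A(\CC),\QQ)$ and on $V_l(A)\cong H_1(A(\CC),\QQ)\otimes\QQ_l$, and $R/lR$ acts faithfully on $A[l]=T_l(A)/lT_l(A)$. These spaces have dimension $2g$ over $\QQ$, $\QQ_l$ and $\FF_l$ respectively.
\item Over $\bar K$, the variety $A$ is isogenous to a product $\prod B_i^{n_i}$ with the $B_i$ simple and pairwise non-isogenous. Each $\End^0(B_i)$ is a division algebra, and $E\cong\prod M_{n_i}(\End^0(B_i))$. In particular $E$ is semisimple.
\end{enumerate}

We also recall some linear algebra. If an endomorphism $t$ of a finite dimensional $k$-vector space $V$ has square-free characteristic polynomial $\chi$, then $V\cong k[x]/(\chi)$ as a $k[x]$-module, and so
\begin{equation}\label{cent}
\text{the centraliser of $t$ in $\End_k(V)$ is } k[t]\cong k[x]/(\chi). \tag{$*$}
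\end{equation}

\begin{lemma}\label{cyclo}
Let $p$ be a prime and $k$ a field over which $\Phi_p=1+x+\dots+x^{p-1}$ is irreducible. Suppose $\dim_kV\leq p-1$ and $t\in\GL(V)$ has order $p$. Then $\dim_kV=p-1$ and $t$ has characteristic polynomial $\Phi_p$.
\end{lemma}

\begin{proof}
The minimal polynomial of $t$ divides $(x-1)\Phi_p$ but does not divide $x-1$. Hence it is a multiple of $\Phi_p$, and so is the characteristic polynomial. Now compare degrees.
\end{proof}

The next proposition accounts for the first case of Theorem \ref{intro_main}.

\begin{proposition}\label{inert}
Suppose some $\tau\in G_L$ has irreducible characteristic polynomial on $A[l]$. Then $E$ is a number field, $l$ is totally inert in $E$, and $R$ is $l$-maximal.
\end{proposition}

\begin{proof}
The characteristic polynomial of $\tau$ on $T_l(A)$ is monic with irreducible reduction, so it is irreducible over $\QQ_l$. As $\tau$ commutes with $R$, (A) and \eqref{cent} embed $E$ in the field $\QQ_l[\tau]$ and $R/lR$ in the field $\FF_l[\tau]$. Being finite dimensional over $\QQ$ and $\FF_l$ respectively, $E$ and $R/lR$ are themselves fields.

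Let $\OO_E$ be the ring of integers of $E$. The ring homomorphism $R/lR\to\OO_E/l\OO_E$ is injective, since its source is a field. Both sides have $l^{[E:\QQ]}$ elements, so it is an isomorphism. Thus $l\OO_E$ is prime. Moreover $\OO_E=R+l\OO_E$, so multiplication by $l$ is surjective on the finite group $\OO_E/R$, whose order is therefore prime to $l$.
\end{proof}

We turn to the second case, which rests on a statement about matrices. Note that $\sigma$ below is not assumed to come from a map of $V$.

\begin{proposition}\label{algebra}
Let $p$ be a prime, $V$ a $\QQ$-vector space of dimension $p-1$, and $D\subseteq\End_\QQ(V)$ a semisimple subalgebra containing the identity. If $D$ has an automorphism $\sigma$ of order $p$, then $D\cong M_n(F)$ for a subfield $F$ of $\QQ(\zeta_p)$, where $n=[\QQ(\zeta_p):F]>1$.
\end{proposition}

\begin{proof}
The centre $Z$ of $D$ is a product of number fields acting faithfully on $V$, so $\dim_\QQ Z\leq p-1$. Hence there are fewer than $p$ homomorphisms $Z\to\CC$, and $\sigma$, which permutes them, must fix each one. They separate the points of $Z$, so $\sigma$ is trivial on $Z$. In particular $\sigma$ preserves every simple factor of $D$.

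Choose a simple factor $eD$ on which $\sigma$ is non-trivial, $e$ being the corresponding central idempotent. Let $F$ be its centre and put $n=\dim_F eV$, so that $1\leq n<p$. By the Skolem--Noether theorem \cite[Chapter 3]{FD}, an automorphism of $eD$ fixing $F$ pointwise is inner. So $\sigma$ acts on $eD$ as conjugation by a unit $u$, and $u^p=z$ for some $z\in F^*$. Taking determinants on the $F$-vector space $eV$ gives $\det(u)^p=z^n$. Therefore
$$w=u^n/\det(u)\in eD$$
satisfies $w^p=e$. Conjugation by $w$ induces $\sigma^n$, which is non-trivial on $eD$ because $p\nmid n$. Hence $w\notin F$, and $w$ acts on $eV$ with order $p$.

By Lemma \ref{cyclo} over $\QQ$ we have $eV=V$, so $D$ is simple with centre $F$. By the same lemma and \eqref{cent}, the centraliser of $w$ in $\End_\QQ(V)$ is $\QQ[w]\cong\QQ(\zeta_p)$. The centraliser $C$ of $D$ thus satisfies
$$F\subseteq C\subseteq\QQ[w]\subseteq D,$$
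and since $C\cap D=F$ we get $C=F$. A simple subalgebra of $\End_\QQ(V)$ equals its double centraliser \cite[Chapter 3]{FD}, so $D=\End_F(V)\cong M_n(F)$. Finally $n=(p-1)/[F:\QQ]=[\QQ[w]:F]$, which exceeds $1$ as $w\notin F$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.5]{Goo21}}]\label{converse}
If $p=2g+1$ is prime and divides $[L:K]$, then $A$ is isogenous over $\bar K$ to $B^n$, where $n>1$ and $B$ is simple with complex multiplication by a proper subfield of $\QQ(\zeta_p)$.
\end{theorem}

\begin{proof}
An element of order $p$ in $\Gal(L/K)$ is an automorphism of $E$ of order $p$. Proposition \ref{algebra}, applied with $V=H_1(A(\CC),\QQ)$, gives $E\cong M_n(F)$ with $F\subsetneq\QQ(\zeta_p)$ and $n[F:\QQ]=2g$. By (B), $A$ is isogenous to $B^n$ with $B$ simple and $\End^0(B)\cong F$. As $[F:\QQ]=2g/n=2\dim B$, the variety $B$ has complex multiplication by $F$.
\end{proof}

Putting the two cases together gives the main theorem.

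\begin{theorem}[{\cite[Theorem 2.9]{Goo21}}]\label{main}
Assume that $p=2g+1$ is prime, that $l$ generates $(\ZZ/p\ZZ)^*$, and that $\Gal(K(A[l])/K)$ has an element of order $p$. Then either
\begin{enumerate}
\item $E$ is a number field in which $l$ is totally inert, and $R$ is an $l$-maximal order; or
\item $\Gal(L/K)$ has an element of order $p$, and over $\bar K$ the variety $A$ is isogenous to a power of a simple abelian variety having complex multiplication by a proper subfield of $\QQ(\zeta_p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $p$ divides $[L:K]$, Theorem \ref{converse} gives (2). Otherwise the image of $G_L$ in $\Gal(K(A[l])/K)$ has index prime to $p$, so some $\tau\in G_L$ acts on $A[l]$ with order $p$. The hypothesis on $l$ says that $\Phi_p$ is irreducible over $\FF_l$. By Lemma \ref{cyclo} it is the characteristic polynomial of $\tau$, and Proposition \ref{inert} gives (1).
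\end{proof}

To deduce Theorem \ref{intro_main}, take $A=J_f$ and $l=2$. As $\alpha$ runs over the roots of $f$, the divisors $(\alpha,0)-\infty$ give $p$ distinct points of $J_f[2]$. They form one $G_K$-orbit because $f$ is irreducible. Hence $p$ divides the order of $\Gal(K(J_f[2])/K)$, and Theorem \ref{main} applies.

\begin{remark}
For a Fermat prime $p$, no proper subfield of $\QQ(\zeta_p)$ is a CM field, so case (2) is impossible (compare \cite{GK17}). With $p=5$ and $l=2$, this is the input from which the list of endomorphism rings of abelian surfaces in \cite[Theorems 1.3 and 2.10]{Goo21} is derived.
\end{remark}

\section{Bounds in odd dimension}

We now allow $\Phi_p$ to have two factors modulo $l$. Theorem \ref{converse} does not involve $l$, so only Proposition \ref{inert} has to be adapted.

\begin{theorem}\label{odd}
Assume that $g\geq3$ is odd, that $p=2g+1$ is prime, and that $l$ has order $g$ modulo $p$. If $\Gal(K(A[l])/K)$ has an element of order $p$, then either
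\begin{enumerate}
\item $E$ is a number field, $R$ is an $l$-maximal order, and $l\OO_E$ is prime or is the product of two distinct primes of the same inertia degree; or
\item case (2) of Theorem \ref{main} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{main}, we may assume some $\tau\in G_L$ acts on $A[l]$ with order $p$. A polarisation of $A$ over $K$ gives a non-degenerate Weil pairing on $V_l(A)$, which $\tau$ multiplies by some $c\in\ZZ_l^*$. Since $p\nmid l-1$, we may replace $\tau$ by $\tau^{l-1}$ and assume $c\equiv1\pmod l$.

Let $\chi\in\ZZ_l[x]$ be the characteristic polynomial of $\tau$ on $T_l(A)$. Its roots are stable under $\mu\mapsto c/\mu$. The roots of its reduction $\bar\chi$ are therefore stable under inversion as well as under $l$-th powers, and they include a primitive $p$-th root of unity. As $g$ is odd, $l$ and $-1$ generate $(\ZZ/p\ZZ)^*$. Hence $\bar\chi=\Phi_p$, which over $\FF_l$ is the product of two distinct irreducible polynomials of degree $g$. This has two consequences.
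\begin{enumerate}[(i)]
\item Both $\chi$ and $\bar\chi$ are square-free. By (A) and \eqref{cent}, $E$ is commutative and $R/lR$ is a subring of $\FF_{l^g}\times\FF_{l^g}$.
\item A non-zero proper $\tau$-stable subspace of $V_l(A)$ has dimension $g$, since it gives a non-trivial monic factor of $\chi$ in $\ZZ_l[x]$.
\end{enumerate}

Suppose $e\neq0,1$ is an idempotent of $E$. Then $eV_l(A)$ has odd dimension $g$ by (ii). But $eV_l(A)=V_l(B)$, where $B\subseteq A_{\bar K}$ is the image of a non-zero multiple of $e$ lying in $R$, so its dimension is even. Thus there is no such $e$, and the commutative semisimple algebra $E$ is a field.

If $a\in R\cap l\OO_E$, its minimal polynomial over $\QQ$ is congruent modulo $l$ to a power $x^m$, so $a^m\in lR$. By (i) the ring $R/lR$ is reduced, whence $a\in lR$. The map $R/lR\to\OO_E/l\OO_E$ is thus injective. As in Proposition \ref{inert}, it is then an isomorphism and $R$ is $l$-maximal. By (i) again, $\OO_E/l\OO_E$ is a product of at most two fields, so $l\OO_E$ is prime or equals $\lambda\lambda'$ for distinct primes $\lambda,\lambda'$.

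In the latter case, (A) shows that $V_l(A)$ is free over $E\otimes\QQ_l=E_\lambda\times E_{\lambda'}$, say of rank $r$. Its two components are $\tau$-stable, so (ii) gives $r[E_\lambda:\QQ_l]=g=r[E_{\lambda'}:\QQ_l]$. The inertia degrees are therefore equal.
\end{proof}

Theorem \ref{intro_odd} follows from Theorem \ref{intro_main} when $2$ generates $(\ZZ/p\ZZ)^*$. Otherwise $2$ has order $g$ modulo $p$, which forces $g>1$, and Theorem \ref{odd} applies to $J_f$ with $l=2$.

\begin{remark}
Theorem \ref{odd} fails for $g=1$. Take $l=7$ and an elliptic curve $A/\QQ$ with complex multiplication by the maximal order of $\QQ(\sqrt{-7})$. Then $\QQ(A[7])$ contains $\zeta_7$, so its degree is divisible by $3$, yet $7$ ramifies in $E$.
\end{remark}

\end{document}
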